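# A Complete Uncertainty Principle of Any Orders for Arbitrary Observables

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper proves an uncertainty principle of any orders $p,q>0$ for two arbitrary observables with bounded commutator $[A,B]=iC$. Robertson's inequality covers only $p,q\ge2$. The extension to all orders proposed by Huang and Huang is false, and below order two no bound depending only on the distribution of $C$ can replace it. We prove that the product of the deviations of orders $p$ and $q$ is at least an explicit constant times $\|C\|\,(|\langle C\rangle|/2\|C\|)^\gamma$, where $\gamma=2/\min(p,2)+2/\min(q,2)-1$. The exponent is optimal, and the best constant in the limit $|\langle C\rangle|/\|C\|\to0$ is found in closed form. The principle comes from one inequality that needs no finite moments. This inequality is complete: for every two prescribed probability distributions and every bound on $\|C\|$, it gives the largest possible $|\langle C\rangle|$ up to an absolute constant. Applications to a Dirac particle, angular momentum and confidence intervals are given.

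**Key words: uncertainty principle, Robertson inequality, moments of any order, commutator, optimal constant**

## I. Introduction

Heisenberg stated the uncertainty principle in 1927 [1], and Kennard [2] and Weyl [3] made it an inequality for the standard deviations of position and momentum. Robertson [4] extended it to any observables with $[A,B]=iC$:

$$\Delta_2A\,\Delta_2B\ge\tfrac12|\langle C\rangle|. \tag{1.1}$$

Here and below,

$$\Delta_pA=\langle|A-a_0|^p\rangle^{1/p},\qquad \Delta_qB=\langle|B-b_0|^q\rangle^{1/q},\qquad 0<p,q<\infty,$$

where $a_0,b_0$ are arbitrary real centres, for example means or medians.

For position and momentum, other orders have long been studied. Hirschman [5] and Cowling and Price [6] obtained moment inequalities. Zozor, Portesi, Sanchez-Moreno and Dehesa [7] derived explicit constants from entropic relations, and Busch, Lahti and Werner [8] characterized the optimal constants by a ground state problem. Landau and Pollak [9] and Donoho and Stark [10] treated concentration on sets, and Bera, Das, Sen(De) and Sen [11] considered spreads about the median. These bounds rely on the Fourier transform. Dodonov [12] gives a recent review.

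For arbitrary observables, the closest work is that of Sharma, Mukhopadhyay, Sazim and Pati [13]. They bound moments of any order by applying (1.1) to powers of $|A-\langle A\rangle|$ and $|B-\langle B\rangle|$. Their lower bound contains the commutator of these powers in place of $C$, and it vanishes, for instance, when $A^2=1$ and $\langle A\rangle=0$. Friedland, Gheorghiu and Gour [14] constrain whole distributions through the overlaps of the measurements. Herdegen and Ziobro [15] extend (1.1) to two state vectors. Yamashita, Koshihara, Mayumi and Kimura [16] bound variances by norms of the commutator.

C. Huang and Y.-C. Huang [17] sought a principle of any orders in terms of $C$ itself. Their main result, inequality (3.4) of Ref. [17], reads

$$\Delta_pA\,\Delta_qB\ge\tfrac12\langle|C|^r\rangle^{1/r},\qquad 1/r=1/p+1/q. \tag{1.2}$$

Its derivation treats a product of noncommuting operators as a product of classical variables, and we show that (1.2) fails for every $p,q$.

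When $p,q\ge2$, the correct bound $|\langle C\rangle|/2$ follows at once from (1.1), since $\Delta_p$ increases with $p$. The problem therefore lies below order two, which includes the mean absolute deviation and the orders needed for distributions of infinite variance. To our knowledge, no correct general bound in terms of $C$ has been given in this range. This paper gives one and proves its optimality.

Sect. II proves a general inequality for two operators. Sect. III deduces the principle of any orders and disproves (1.2). Sect. IV finds the optimal exponent and the exact limiting constant. Sect. V gives applications. Sect. VI proves completeness for arbitrary statistical distributions, and Sect. VII concludes.

## II. A resolvent identity and a general inequality for two operators

Let $A,B$ be self-adjoint and possibly unbounded, and let $C$ be bounded and self-adjoint. We write $[A,B]=iC$ if, for every nonreal $z$ and every $\phi\in D(A)$, the vector $\chi=(B-z)^{-1}\phi$ lies in $D(AB)\cap D(BA)$ and

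$$(AB-BA)\chi=iC\chi. \tag{2.1}$$

This is a standard regularity condition of commutator theory [18]. For bounded operators it is the ordinary commutation relation. It is preserved by real shifts of $A$ and $B$, so we take $a_0=b_0=0$ in all proofs.

Inner products are linear in the second argument. The state is a unit vector $\psi$, and we write $\mu=|\langle C\rangle|$. The number $K>0$ is any upper bound for $\|C\|$. We start from a standard identity.

**Lemma 1.** For real $s,t\ne0$, put $R=(1+isA)^{-1}$ and $S=(1+itB)^{-1}$. Then

$$RS-SR=-ist\,RS\,C\,SR. \tag{2.2}$$

Proof. For any $\phi$, put $\chi=SR\phi$. Then $(1+isA)(1+itB)\chi=\phi$, so (2.1) gives $(1+itB)(1+isA)\chi=\phi+istC\chi$. Now apply $RS$. ∎

Identity (2.2) survives tensoring with an identity operator. By purification, the inequalities below therefore hold for mixed states too.

For $s,t>0$, define the regularized deviations

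$$\alpha(s)=\Big\langle\frac{s^2(A-a_0)^2}{1+s^2(A-a_0)^2}\Big\rangle^{1/2},\qquad \beta(t)=\Big\langle\frac{t^2(B-b_0)^2}{1+t^2(B-b_0)^2}\Big\rangle^{1/2}. \tag{2.3}$$

They are finite in every state and tend to zero as $s,t\to0$.

**Theorem 1.** For all $s,t>0$,

$$|\langle C\rangle|\le\frac{2\,\alpha(s)\beta(t)}{st}+2K\sqrt{\alpha(s)^2+\beta(t)^2}. \tag{2.4}$$

Proof. For signs $j,k=\pm1$, put

$$R_j=(1+ijsA)^{-1},\qquad S_k=(1+iktB)^{-1},\qquad \phi_{jk}=S_kR_j\psi.$$

Put also $f=sA/(1+s^2A^2)$ and $g=tB/(1+t^2B^2)$, so that $\sum_j jR_j=-2if$ and $\sum_k kS_k=-2ig$. Multiply (2.2) by $jk$, sum over the signs and take the expectation. This gives

$$\langle[f,g]\rangle=\frac{ist}{4}\sum_{j,k}\langle\phi_{-j,-k},C\phi_{jk}\rangle. \tag{2.5}$$

The left side has modulus at most $2\|f\psi\|\,\|g\psi\|\le2\alpha\beta$.

Next, write

$$\psi-\phi_{jk}=(1-S_k)\psi+S_k(1-R_j)\psi.$$

The first term has norm $\beta$, and the second has norm at most $\alpha$. Since $(1-S_k)^*S_k=-ikg$, their inner product is odd in $k$. Hence

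$$\frac14\sum_{j,k}\|\psi-\phi_{jk}\|^2\le\alpha^2+\beta^2. \tag{2.6}$$

This addition of squared disturbances is analogous to Gao's union bound for projections [19].

Finally,

$$\langle C\rangle-\langle\phi_{-j,-k},C\phi_{jk}\rangle=\langle C\psi,\psi-\phi_{jk}\rangle+\langle\psi-\phi_{-j,-k},C\phi_{jk}\rangle, \tag{2.7}$$

and $\|C\psi\|,\|C\phi_{jk}\|\le K$. By (2.6) and the Schwarz inequality, the average of (2.7) over the signs has modulus at most $2K\sqrt{\alpha^2+\beta^2}$. Together with (2.5), this proves (2.4). ∎

When the variances are finite, the limit $s,t\to0$ of (2.4) is exactly (1.1).

## III. Uncertainty principle of any orders for two arbitrary observables

For $p,q>0$, define

$$m=\max\Big(\frac2p-1,0\Big),\qquad n=\max\Big(\frac2q-1,0\Big),\qquad\gamma=1+m+n.$$

With the convention $0^0=1$, put

$$N=\sqrt{(1+m)^{1+m}(1+n)^{1+n}(m+n)^{m+n}},\qquad N_0=\frac{N}{\gamma^\gamma},\qquad N_*=\frac{N}{\sqrt{m^mn^n\gamma^\gamma}}. \tag{3.1}$$

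**Theorem 2.** If $\langle C\rangle\ne0$, then both deviations are nonzero, and

$$\Delta_pA\,\Delta_qB\ge N_0\,K\Big(\frac{|\langle C\rangle|}{2K}\Big)^{\gamma}. \tag{3.2}$$

Proof. If $\Delta_pA=0$, then $\alpha\equiv0$, and letting $t\to0$ in (2.4) gives $\mu=0$. The same argument applies to $B$. We may thus assume that both deviations are positive and finite. By monotonicity in the order, we may also assume $p,q\le2$.

For $\tau=p/2=1/(1+m)$, the weighted arithmetic–geometric mean inequality gives

$$\frac{z}{1+z}\le\tau^\tau(1-\tau)^{1-\tau}z^\tau\qquad(z\ge0).$$

Taking $z=s^2A^2$ and averaging, we obtain

$$\alpha(s)^{1+m}\le k_m\,s\,\Delta_pA,\qquad k_m=\sqrt{m^m/(1+m)^{1+m}}. \tag{3.3}$$

Given $x,y>0$, choose $s=x^{1+m}/(k_m\Delta_pA)$ and $t=y^{1+n}/(k_n\Delta_qB)$. Then $\alpha\le x$ and $\beta\le y$. With $\kappa=\mu/2K$, inequality (2.4) gives

$$k_mk_n\,\Delta_pA\,\Delta_qB\ge K\,x^my^n\big(\kappa-\sqrt{x^2+y^2}\big).$$

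Take $x=\sqrt{m(m+n)}\,\kappa/\gamma$ and $y=\sqrt{n(m+n)}\,\kappa/\gamma$, as a limit if one of them is zero. The right side becomes $K\sqrt{m^mn^n(m+n)^{m+n}}\,(\kappa/\gamma)^\gamma$, and (3.2) follows. ∎

For equal orders $p=q\le2$, the exponent is $4/p-1$. For $p=q=2$, the number $K$ cancels and (3.2) is Robertson's inequality with its exact constant. For the mean absolute deviation,

$$\Delta_1A\,\Delta_1B\ge\frac{|\langle C\rangle|^3}{27K^2},\qquad \Delta_1A\,\Delta_2B\ge\frac{|\langle C\rangle|^2}{8K}. \tag{3.4}$$

Inequality (1.2) fails for all $p,q$. Indeed, for $A=\sigma_z$, $B=\sigma_x$, $\psi=(1,0)$ and the means as centres, its left side is $0$ and its right side is $1$.

Below order two the failure is more serious. Even knowing that $C$ has the sharp value $1$ gives no lower bound, so some further datum such as $K$ is necessary.

**Proposition.** Let $0<p<2$. There are five-level systems with $C\psi=\psi$, $\langle A\rangle=\langle B\rangle=0$ and $\Delta_qB=1$ for every $q$, in which $\Delta_pA$ is arbitrarily small.

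Proof. Take $\psi=|3\rangle$ and, for $L,M>0$,

$$A=M|1\rangle\langle2|-\tfrac i2|2\rangle\langle3|+M|3\rangle\langle4|+L|4\rangle\langle5|+\text{h.c.},\qquad B=|2\rangle\langle3|+|1\rangle\langle4|+\text{h.c.}$$

Both means vanish, and $B^2\psi=\psi$. Moreover, $AB\psi=M|1\rangle+\frac i2\psi$ and $BA\psi=M|1\rangle-\frac i2\psi$, so $C\psi=\psi$.

Put $u_1=-\frac{i}{2M}|1\rangle$ and $u_2=\frac ML|5\rangle$. Then $A(\psi-u_1-u_2)=0$. Hölder's inequality for spectral measures gives $\||A|^{p/2}u\|\le\|u\|^{1-p/2}\|Au\|^{p/2}$. Hence

$$\||A|^{p/2}\psi\|\le\tfrac12M^{p/2-1}+ML^{p/2-1}.$$

Choose first $M$ large and then $L$ large. ∎

## IV. The optimal exponent and the exact limiting constant

We first prove a geometric lemma. It is a product form of the weighted Weitzenböck inequality for triangles [20].

**Lemma 2.** For vectors $u,v$ in a complex Hilbert space,

$$N_*\,|\mathrm{Im}\langle u,v\rangle|^\gamma\le\|u\|^{1+m}\|v\|^{1+n}\|u-v\|^{m+n}. \tag{4.1}$$

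If $m,n>0$, equality holds for some $u,v\in\mathbb C$ with $\mathrm{Im}\,\bar uv\ne0$.

Proof. By the Schwarz inequality, $|\mathrm{Im}\langle u,v\rangle|$ is at most twice the area of the triangle with vertices $0,u,v$, with equality in $\mathbb C$. We may assume that the triangle is nondegenerate. By homogeneity, let its circumdiameter be $1$.

Its sides are then $\|u-v\|=\sin\theta_0$, $\|u\|=\sin\theta_1$ and $\|v\|=\sin\theta_2$, where the $\theta_i$ are its angles. Twice its area is the product of the three sines. Thus (4.1) reduces to

$$\sin\theta_0\,\sin^n\theta_1\,\sin^m\theta_2\le1/N_*.$$

If $mn=0$, then $N_*=1$ and this is clear. Otherwise the logarithm of the left side is concave on the simplex $\sum\theta_i=\pi$. It is stationary at

$$\cot\theta_0=n\cot\theta_1=m\cot\theta_2=\sqrt{mn/\gamma}.$$

These angles do sum to $\pi$, because the pairwise products of their cotangents sum to $1$. At this point,

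$$\sin^{-2}\theta_0=\frac{(1+m)(1+n)}{\gamma},\qquad\sin^{-2}\theta_1=\frac{(1+n)(m+n)}{n\gamma},\qquad\sin^{-2}\theta_2=\frac{(1+m)(m+n)}{m\gamma}.$$

The maximum is therefore $1/N_*$. ∎

**Theorem 3.** Put $K=\|C\|$, $\kappa=|\langle C\rangle|/2K$ and $Q=\Delta_pA\,\Delta_qB/(K\kappa^\gamma)$. For all $p,q>0$,

$$\lim_{\delta\to0}\ \inf\{Q:\ 0<\kappa\le\delta\}=N_*, \tag{4.2}$$

where the infimum runs over all Hilbert spaces, observables, states and centres. The limit is the same if the centres must be the means.

Proof. *Step 1: examples approaching $N_*$.* We take both centres to be zero.

If $p,q<2$, take $u,v\in\mathbb C$ giving equality in Lemma 2. Let $\psi=(1,0)$, and let $A,B$ be the projections onto $(\varepsilon u,1)$ and $(\varepsilon v,1)$. As $\varepsilon\to0$,

$$\Delta_pA\sim|\varepsilon u|^{1+m},\qquad\Delta_qB\sim|\varepsilon v|^{1+n},\qquad K\sim\varepsilon|u-v|,\qquad\mu\sim2\varepsilon^2|\mathrm{Im}\,\bar uv|.$$

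Hence $\kappa\to0$ and $Q\to N_*$.

If $p<2\le q$, let $\psi=(1,0)$ and $B=\sigma_y$, and let $A$ project onto $(\varepsilon,\sqrt{1-\varepsilon^2})$. Then $\Delta_pA=\varepsilon^\gamma$, $\Delta_qB=K=1$ and $\kappa=\varepsilon\sqrt{1-\varepsilon^2}$. So $Q\to1=N_*$. The case $q<2\le p$ is symmetric.

If $p,q\ge2$, take $A=\sigma_x\oplus L\sigma_x$, $B=\sigma_y\oplus\sigma_y$ and $\psi=(1,0,0,0)$ with $L\to\infty$. Then $Q=1=N_*$.

In each case, passing to $A\otimes\sigma_z$, $B\otimes\sigma_z$ and $\psi\otimes(1,1)/\sqrt2$ makes both means zero and leaves $Q$ and $\kappa$ unchanged.

*Step 2: normalization.* For the lower bound we may assume $p,q\le2$. We may also assume $m+n>0$, since otherwise $N_*=N_0$. Consider a sequence of systems with $\kappa\to0$ and $Q\to Q_\infty<\infty$. By Theorem 2, $Q_\infty>0$. We must show $Q_\infty\ge N_*$.

Rescale $A$ and $B$ so that $\langle|A|^p\rangle=\langle|B|^q\rangle=\kappa^2$. Then $K=\kappa/Q$ and $\mu=2\kappa^2/Q$. Put

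$$R=(1+iA)^{-1},\qquad S=(1+iB)^{-1},\qquad U=2R^*-1,\qquad V=2S^*-1,$$

$$\xi=AR\psi/\kappa,\qquad\eta=BS\psi/\kappa,\qquad w=C\psi/\kappa.$$

The operators $U,V$ are unitary, and $\|[U,V]\|\le4K\to0$ by Lemma 1. Also $\|\xi\|,\|\eta\|\le1$ by (3.3), and $\|w\|\le1/Q$. Directly from the definitions,

$$(1-R)\psi=i\kappa\xi,\qquad(1-R^*)\psi=-i\kappa U\xi,\qquad(1-S)\psi=i\kappa\eta,\qquad(1-S^*)\psi=-i\kappa V\eta.$$

Consequently,

$$SR\psi=\psi-i\kappa(\eta+S\xi),\qquad S^*R^*\psi=\psi+i\kappa(V\eta+S^*U\xi).$$

Lemma 1 says that $[1-R,1-S]=-iRSCSR$. Applying this identity to $\psi$ gives

$$(1-R)\eta-(1-S)\xi+RSw=O(\kappa). \tag{4.3}$$

Taking its expectation in $\psi$ gives

$$\frac{\langle C\rangle}{\kappa^2}=i\big[\langle V\eta,\xi\rangle-\langle U\xi,\eta\rangle+\langle w,\eta+S\xi\rangle+\langle V\eta+S^*U\xi,w\rangle\big]+O(\kappa). \tag{4.4}$$

*Step 3: the commutative limit.* Pass to a subsequence along which $\langle z,U^kV^lz'\rangle$ converges for all $k,l\in\mathbb Z$ and all $z,z'\in\{\xi,\eta,w\}$. Since $\|[U,V]\|\to0$, the limits form a positive definite $3\times3$ matrix function on $\mathbb Z^2$. By the Herglotz–Bochner theorem, it is the Fourier transform of a positive semidefinite matrix measure on the torus.

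Let $\rho$ be the trace of this measure. Write its density with respect to $\rho$ as the Gram matrix of three $\mathbb C^3$-valued functions, again called $\xi,\eta,w$. Parametrize the torus by

$$U=\frac{1+ia}{1-ia},\qquad V=\frac{1+ib}{1-ib},\qquad a,b\in\mathbb R\cup\{\infty\}.$$

For every polynomial $P$ in $U^{\pm1},V^{\pm1}$, we then have $\langle z,Pz'\rangle\to\int P\,\langle z,z'\rangle\,d\rho$. By uniform approximation, the same holds for continuous functions of $U$ alone or of $V$ alone.

Put $W_p(a)=|a|^{p-2}(1+a^2)$, extended continuously to $\mathbb R\cup\{\infty\}$ with values in $(0,\infty]$. In particular, $W_p(\infty)=\infty$. For every $L>0$, the normalization gives $\langle\xi,\min(W_p,L)(A)\,\xi\rangle\le1$. Take the limit along the sequence and then let $L\to\infty$. Treating $\eta$ in the same way, we obtain

$$\int W_p(a)|\xi|^2d\rho\le1,\qquad\int W_q(b)|\eta|^2d\rho\le1,\qquad\int|w|^2d\rho\le Q_\infty^{-2}. \tag{4.5}$$

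Taking squared norms in (4.3) shows that its left side vanishes $\rho$-almost everywhere in the limit.

*Step 4: the pointwise estimate.* At $a=\infty$ we have $R=0$, and $\xi=0$ by (4.5). Then (4.3) gives $\eta=0$. Likewise $\xi=\eta=0$ at $b=\infty$. These points contribute nothing to (4.4).

For finite $a,b$, put $x=(1+ia)\xi$ and $y=(1+ib)\eta$. Equation (4.3) becomes $w=i(bx-ay)$. With $D=\langle y,x\rangle-\langle x,y\rangle$, this gives $2\,\mathrm{Re}\langle y,w\rangle=ibD$ and $2\,\mathrm{Re}\langle x,w\rangle=iaD$. The integrand of the bracket in (4.4) is therefore

$$D\,(RS+ibS+iaRS)=D.$$

Since $iD=2\,\mathrm{Im}\langle x,y\rangle$ and $\mu/\kappa^2=2/Q$, we obtain

$$Q_\infty^{-1}\le\int|\mathrm{Im}\langle x,y\rangle|\,d\rho. \tag{4.6}$$

For $ab\ne0$, Lemma 2 with $u=bx$ and $v=ay$ gives

$$N_*|\mathrm{Im}\langle x,y\rangle|^\gamma\le\big(W_p|\xi|^2\big)^{\frac{1+m}2}\big(W_q|\eta|^2\big)^{\frac{1+n}2}|w|^{m+n}. \tag{4.7}$$

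This also holds at $a=0$. If $p<2$, then $x=0$ there almost everywhere by (4.5). If $p=2$, it follows by continuity in $a$. The case $b=0$ is the same.

Take the $\gamma$-th root of (4.7) and integrate. Since $(1+m)+(1+n)+(m+n)=2\gamma$, Hölder's inequality with (4.5) and (4.6) gives

$$Q_\infty^{-1}\le N_*^{-1/\gamma}\,Q_\infty^{-(m+n)/\gamma}.$$

This is $Q_\infty\ge N_*$. ∎

Theorem 3 shows that the exponent $\gamma$ in (3.2) cannot be lowered, and that the best constant in (3.2) lies between $N_0$ and $N_*$. The entropy of the three weights $(1,m,n)/\gamma$ is at most $\log3$, so

$$N_*/N_0=\sqrt{\gamma^\gamma/(m^mn^n)}\le3^{\gamma/2}.$$

Read as an upper bound on $|\langle C\rangle|$, inequality (3.2) is thus within a factor $\sqrt3$ of the best bound of its form, for all orders.

As $\kappa\to0$, the optimal replacements for $27$ and $8$ in (3.4) tend to $3\sqrt3$ and $4$. The first value comes from the equilateral triangle.

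## V. Applications to a central force field, angular momentum and confidence intervals

Consider first a Dirac particle in a central potential. Assume that its Hamiltonian $H$ is essentially self-adjoint on smooth spinors of compact support away from the origin. The velocity component $v_1$ has norm $c$, the speed of light. On this core,

$$H(x_1-z)^{-1}=(x_1-z)^{-1}H+i\hbar v_1(x_1-z)^{-2}.$$

By closure the identity extends to $D(H)$. This proves (2.1) for $A=H$, $B=x_1$ and $C=-\hbar v_1$. Hence, whenever $\langle v_1\rangle\ne0$,

$$\Delta_pH\,\Delta_qx_1\ge N_0\,\hbar c\,\Big(\frac{|\langle v_1\rangle|}{2c}\Big)^\gamma. \tag{5.1}$$

The right side does not depend on the potential. For $p<1$, the relation remains informative when the energy distribution has a Breit–Wigner tail. In that case $\Delta_2H=\infty$ and (1.1) says nothing.

Next consider angular momentum, where $C=\hbar J_z$ may be unbounded. Lemma 1 holds on each multiplet. The resolvents are contractions commuting with $\mathbf J^2$, and $J_z^2\le\mathbf J^2$. If $\langle\mathbf J^2\rangle<\infty$, then (2.5) follows by summing over multiplets, and

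$$\|C\psi\|,\ \|C\phi_{jk}\|\le\hbar\langle\mathbf J^2\rangle^{1/2}.$$

These are the only uses of $K$ in the proof of Theorem 1. Theorems 1 and 2 therefore hold with $K=\hbar\langle\mathbf J^2\rangle^{1/2}$. For example,

$$\Delta_1J_x\,\Delta_1J_y\ge\frac{\hbar\,|\langle J_z\rangle|^3}{27\,\langle\mathbf J^2\rangle}. \tag{5.2}$$

Suppose now that $A$ and $B$ fall in intervals of lengths $\ell_A,\ell_B>0$, except with probabilities at most $\varepsilon_A,\varepsilon_B>0$. Take the midpoints as centres. Then $\alpha(s)^2\le s^2\ell_A^2/4+\varepsilon_A$, and similarly for $\beta$. Choosing $s=2\sqrt{\varepsilon_A}/\ell_A$ and $t=2\sqrt{\varepsilon_B}/\ell_B$ in (2.4), we obtain

$$\ell_A\ell_B\ge|\langle C\rangle|-K\sqrt{8(\varepsilon_A+\varepsilon_B)}. \tag{5.3}$$

This is a relation of the Landau–Pollak type for arbitrary observables. It needs no assumption on the tails.

Finally, for position and momentum, (3.2) gives $\Delta_pz\,\Delta_qP_z\ge2^{-\gamma}N_0\hbar$. For this particular pair, Refs. [7–9] give better constants in general. The value $\hbar/2$ claimed in Ref. [17] for all orders already fails in the hydrogen ground state. With $a_B$ the Bohr radius, that state has $\Delta_1z=3a_B/4$ and $\Delta_1P_z=4\hbar/(3\pi a_B)$, whose product is $\hbar/\pi$.

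## VI. Completeness of the general inequality for arbitrary statistical distributions

Let $\nu_A,\nu_B$ be any two probability distributions on the real line, and let $K>0$. Let $\mu_{\max}$ be the supremum of $|\langle C\rangle|$ over all systems in which $A,B$ have these distributions and $\|C\|\le K$. The functions (2.3) depend only on the distributions and the centres, so we can define

$$\Phi=\inf_{a_0,b_0\in\mathbb R,\ s,t>0}\Big[\frac{\alpha(s)\beta(t)}{st}+K\sqrt{\alpha(s)^2+\beta(t)^2}\Big]. \tag{6.1}$$

**Theorem 4.** For all $\nu_A$, $\nu_B$ and $K$,

$$\Phi/400\le\mu_{\max}\le2\Phi. \tag{6.2}$$

Proof. The upper bound is Theorem 1. For the lower bound, assume $\Phi>0$. We start from commuting observables and rotate one of them in a suitable plane.

*Step 1: centres and scales.* Let $a(\omega_1)$ and $b(\omega_2)$ be the nondecreasing quantile functions of $\nu_A$ and $\nu_B$ on $(0,1)$. Shift them so that each has integral zero over $[1/4,3/4]$, and use zero as both centres.

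Letting $s\to\infty$ and then $t\to0$ in (6.1) shows that $\Phi\le K\alpha(\infty)\le K$. Likewise $\Phi\le K\beta(\infty)$. Put $\varepsilon=\Phi/3K\le1/3$. By continuity there are $s,t$ with $\alpha(s)=\beta(t)=\varepsilon$. Then (6.1) gives

$$3K\varepsilon\le\varepsilon^2/(st)+\sqrt2K\varepsilon,$$

and so $Kst\le\varepsilon$.

Rescaling the observables by $s$ and $t$ multiplies $K$, $\Phi$ and $\mu_{\max}$ by $st$. We may therefore assume $s=t=1$. With $\hat a=|a|/\sqrt{1+a^2}$ and $\hat b=|b|/\sqrt{1+b^2}$, we now have

$$\int\hat a^2=\int\hat b^2=\varepsilon^2,\qquad K\le\varepsilon.$$

For $\omega\in[1/4,3/4]$, monotonicity gives $|a|\ge|a(\omega)|$ on a set of measure at least $1/4$. Hence $\hat a(\omega)\le2\varepsilon\le2/3$, and so $|a(\omega)|\le3\varepsilon$. The same holds for $b$.

Put $E=\{0<\hat b\le\hat a\}\subset(0,1)^2$. The integral of $\hat a^2\hat b^2$ over the square is $\varepsilon^4$. Exchanging the two observables if necessary, we may assume

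$$\int_E\hat a^2\hat b^2\ge\varepsilon^4/2.$$

*Step 2: three vectors.* Let $\mathcal H$ be the direct sum of two copies of $L^2((0,1)^2)$, with $a,b$ acting by multiplication on both. In the first copy, take the unit vector $e=2\cdot1_{[1/4,3/4]^2}$. By the choice of centres, $ae$, $be$ and $abe$ are orthogonal to $e$. In the second copy, take

$$u=1_E\,\frac{\hat b}{\varepsilon},\qquad v=1_E\,\frac{\hat a^2\hat b}{\varepsilon\,ab}.$$

Pointwise,

$$|u|\le\frac{\min(\hat a,\hat b)}\varepsilon,\qquad|v|,|av|\le\frac{\hat a}\varepsilon,\qquad|bv|,|abv|\le\frac{\hat a\hat b}\varepsilon.$$

Thus both $g=e$ and $g=v$ satisfy

$$\|g\|,\|ag\|\le1,\qquad\|bg\|,\|abg\|\le3\varepsilon. \tag{6.3}$$

Furthermore,

$$\langle u,abv\rangle\ge\frac{\varepsilon^2}2,\qquad|\langle u,av\rangle|\le\varepsilon^{-2}\!\int\hat a^2\hat b\le\varepsilon,\qquad|\langle v,bv\rangle|\le\varepsilon. \tag{6.4}$$

*Step 3: the observables.* Put $\theta=K/(30\varepsilon)\le1/30$. Let $G=1+F$ be the rotation of the plane of $e$ and $v$ through the angle $\arcsin(\theta\|v\|)$. Explicitly,

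$$F=\theta\big(|v\rangle\langle e|-|e\rangle\langle v|\big)-\lambda\big(\|v\|^2|e\rangle\langle e|+|v\rangle\langle v|\big),\qquad\lambda=\frac{\theta^2}{1+\sqrt{1-\theta^2\|v\|^2}}\le\theta^2.$$

The moduli of the four coefficients sum to at most $\tau=2.1\,\theta\le0.07$. Define

$$A=a,\qquad B=G^*bG=b+T,\qquad T=(bF)^*+bF+F^*bF.$$

By (6.3), the finite-rank operator $T$ has its range in $D(a)$, and $\|aT\|\le3\varepsilon\tau(2+\tau)$. On $\mathcal D=D(a)\cap D(b)\cap D(ab)$ we have $AB-BA=iC$, where $iC=aT-(aT)^*$. Therefore

$$\|C\|\le6\varepsilon\tau(2+\tau)\le30\,\theta\varepsilon=K.$$

Both $G$ and $G^*$ preserve $D(a)$, $D(b)$ and $\mathcal D$. Hence $(B-z)^{-1}D(A)\subset\mathcal D$ and $(A-z)^{-1}D(B)\subset\mathcal D$. So (2.1) holds for both orderings of the pair, which justifies the exchange in Step 1.

*Step 4: the expectation of the commutator.* The vector $BAe=abe$ lies in the first copy. The component of $Be$ in the second copy is $\theta(bv-\lambda\langle v,bv\rangle v)$. By (6.4),

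$$\langle u,iCe\rangle=\theta\langle u,abv\rangle-\theta\lambda\langle v,bv\rangle\langle u,av\rangle\ge\theta\varepsilon^2\big(\tfrac12-\theta^2\big).$$

The operator $iC$ is real and antisymmetric, and $e,u$ are real. For $\psi_0=(e+iu)/2$ it follows that

$$|\langle\psi_0,C\psi_0\rangle|=\tfrac12\langle u,iCe\rangle\ge\frac12\Big(\frac12-\frac1{900}\Big)\frac{\Phi}{90}\ge\frac\Phi{400}. \tag{6.5}$$

*Step 5: the distributions.* For $g\in\mathcal H$, define the norm

$$[g]_1=\operatorname*{ess\,sup}_{\omega_1}\Big(\int|g|^2\,d\omega_2\Big)^{1/2},$$

where $|g|^2$ is summed over both copies. Define $[g]_2$ by exchanging the two variables. If $[g]_1\le1$, the spectral measure of $a$ in $g$ is at most $\nu_A$. The same holds for $[g]_2$, $b$ and $\nu_B$.

We have $[e]_i=\sqrt2$, $[u]_i\le1$, $[v]_2\le1$ and $\|\psi_0\|\le1/\sqrt2$. Hence

$$[\psi_0]_1\le\frac{\sqrt3}2<1,\qquad[G\psi_0]_2\le\frac{\sqrt3}2+\tau<1.$$

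The spectral measures $\nu_A',\nu_B'$ of $A,B$ in $\psi_0$ are therefore at most $\nu_A,\nu_B$. The remainders $\nu_A-\nu_A'$ and $\nu_B-\nu_B'$ are positive measures of the same mass $h=1-\|\psi_0\|^2>0$.

Add to $\mathcal H$ the $L^2$ space of the measure $h^{-1}(\nu_A-\nu_A')\otimes(\nu_B-\nu_B')$, and let $A,B$ act there as the two commuting coordinates. The unit vector $\psi_0\oplus1$ has exactly the distributions $\nu_A$ and $\nu_B$. The added block changes neither $\|C\|$ nor (6.5). ∎

Consider now any uncertainty relation $|\langle C\rangle|\le\Psi(\nu_A,\nu_B,K)$ that is valid for all systems. The functional $\Psi$ may be built from moments, quantiles, entropies or any other property of the two distributions. Theorem 4 gives $2\Phi\le800\,\Psi$. Thus (2.4) implies every such relation up to one absolute constant.

## VII. Summary, conclusion and outlook

From the resolvent identity we derived inequality (2.4), which contains Robertson's inequality and holds in every state. It yields the principle (3.2) for any two orders and any two observables with bounded commutator. This replaces the false relation (1.2). The five-level example shows that, below order two, the distribution of the commutator alone cannot give such a principle.

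The exponent in (3.2) is optimal. Its best constant tends to $N_*$ as $|\langle C\rangle|/\|C\|\to0$, and when $\min(p,q)<2$ two-level systems approach this value. For arbitrary distributions, (2.4) determines the largest possible expectation of the commutator up to an absolute constant.

Three questions remain. When $\min(p,q)<2$, the best constant valid for all values of $|\langle C\rangle|/\|C\|$ is located here only between $N_0$ and $N_*$. The number $400$ in Theorem 4 has not been optimized. Unbounded commutators have been treated only for angular momentum, where they are controlled by an operator commuting with both observables.
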